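\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\co}{\colon\thinspace}
\newcommand{\CC}{{\mathcal C}}
\newcommand{\one}{{\mathbf 1}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\cu}{\mathrm{cup}}
\newcommand{\ca}{\mathrm{cap}}

\begin{document}

\title{Crystals, Temperley-Lieb diagrams, and the Drinfeld center}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The braiding on representations of a quantum group is lost in the crystal limit $q=0$. We show that no non-trivial finite crystal admits even a half-braiding. For $\mathfrak{sl}_2$ this proves a conjecture of Alqady on the Temperley-Lieb category at $q=0$. For every semisimple Lie algebra it identifies the Drinfeld center of the category of crystals with the category of representations of the weight lattice modulo the root lattice. In contrast, if infinite direct sums are allowed then every crystal is a summand of a central object, and for $\mathfrak{sl}_2$ this larger center is determined completely. The proofs are based on relations between the matrix coefficients of a half-braiding, and on properties of the crystal commutor.
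\end{abstract}

\maketitle

\section{Introduction}

Around 1990 M. Kashiwara \cite{K1} showed that representations of a quantum group have combinatorial limits at $q=0$, called crystals, which are compatible with tensor products. For $\mathfrak{sl}_2$ this limit has a diagrammatic description \cite{AS}. The Temperley-Lieb category at $q=0$, denoted $TL_0$, is generated by a strand $V$ and two morphisms $\cu\co \one\to V\otimes V$, $\ca\co V\otimes V\to\one$. A circle has value one, and both zigzags have value zero:
\begin{equation} \label{TL relations}
\ca\circ\cu=1,\qquad (\ca\otimes 1)(1\otimes \cu)=0=(1\otimes\ca)(\cu\otimes 1).
\end{equation}

Henriques and Kamnitzer \cite{HK} observed that crystals do not form a braided category, and they constructed a substitute for the braiding, the crystal commutor. This leaves the question of whether an individual object $X$ can be moved coherently past all other objects. Such a structure on $X$ is called a half-braiding, and the objects equipped with one form the Drinfeld center. In the Temperley-Lieb setting a half-braiding is an isomorphism $\sigma\co X\otimes V\to V\otimes X$ which allows cups and caps to slide across $X$:
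\begin{align}
(1\otimes\sigma)(\sigma\otimes 1)(1_X\otimes \cu)&=\cu\otimes 1_X, \label{cup equation}\\
(\ca\otimes 1_X)(1\otimes\sigma)(\sigma\otimes 1)&=1_X\otimes\ca. \label{cap equation}
\end{align}

In his study of the center of the Temperley-Lieb category, Alqady left this case as a conjecture \cite[Conjecture 2]{A}. As explained there, it reduces to the assertion that a summand of $V^{\otimes m}$ admitting a half-braiding is a sum of copies of the unit object. In diagrammatic terms, the idempotent defining the summand is a linear combination of diagrams without through strands.

We prove this conjecture, see Theorem \ref{diagram theorem}. Either one of the equations (\ref{cup equation}), (\ref{cap equation}) turns out to suffice, and $\sigma$ need not be invertible. The same short argument computes the center of the category of crystals of any semisimple Lie algebra (Theorem \ref{center theorem}).

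The argument is to write a half-braiding as a matrix of operators on the vector space underlying $X$. This is the usual way of relating the center to the Drinfeld double \cite{M}. At $q=0$ one of these operators is a left inverse of another, like the shift and its adjoint in Woronowicz's description \cite{W} of the algebra of functions on quantum $SU(2)$. In finite dimensions both operators have to be invertible, and this is incompatible with the tensor product rule unless $X$ is trivial.

Finiteness of $X$ is essential. In section \ref{infinite section} the commutor is used to construct half-braidings on the infinite crystals $B(\infty)\otimes T_\mu\otimes B(-\infty)$ of \cite{K2}. In section \ref{classification section} all half-braidings on infinite sums of $\mathfrak{sl}_2$-crystals are classified. The answer is given in terms of lowest weight spaces, similarly to the description of modules over the affine and annular Temperley-Lieb categories by Graham-Lehrer \cite{GL} and Jones \cite{J}.

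\section{Crystals, the Temperley-Lieb category, and half-braidings} \label{background section}

This section sets up the conventions. Throughout the paper $k$ is an arbitrary field, and $\mathfrak g$ is a complex semisimple Lie algebra with simple roots $\alpha_i$, root lattice $Q$ and weight lattice $P$. The sum of the fundamental weights is denoted $\rho$. The facts about crystals used here may be found in \cite{K1, HK}.

\subsection{Crystals}
For a dominant weight $\lambda$ let $B(\lambda)$ be the crystal of the irreducible representation $V(\lambda)$, and let $u_\lambda$ be its highest weight element. A crystal $B$ carries a weight function and operators $e_i,f_i\co B\to B\sqcup\{0\}$, with $f_ib=b'$ if and only if $e_ib'=b$. For a disjoint union of crystals $B(\lambda)$, the integers $\varepsilon_i(b)$, $\varphi_i(b)$ count how many times $e_i$, respectively $f_i$, can be applied to $b$ with a non-zero result. In particular $\varphi_i(u_\lambda)=\langle\lambda,\alpha_i^\vee\rangle$. The tensor product is the product of the underlying sets, with
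\begin{equation} \label{tensor rule}
\begin{aligned}
e_i(b\otimes b')&=\begin{cases} e_ib\otimes b' & \text{if } \varphi_i(b)\geq\varepsilon_i(b'),\\ b\otimes e_ib' & \text{otherwise,}\end{cases}\\
f_i(b\otimes b')&=\begin{cases} f_ib\otimes b' & \text{if } \varphi_i(b)>\varepsilon_i(b'),\\ b\otimes f_ib' & \text{otherwise.}\end{cases}
\end{aligned}
\end{equation}

The objects of the category $\CC$ are the $k$-vector spaces spanned by finite disjoint unions of crystals $B(\lambda)$. A crystal and its span will be denoted by the same letter. The morphisms are the weight preserving linear maps commuting with all $e_i$ and $f_i$. The vectors in $B(\lambda)$ killed by all $e_i$ are the multiples of $u_\lambda$, and $u_\lambda$ generates $B(\lambda)$. Therefore $\operatorname{Hom}(B(\lambda),B(\mu))$ equals $k$ if $\lambda=\mu$, and it is zero otherwise. So $\CC$ is a semisimple monoidal category with unit $\one=B(0)$. An object is called {\em trivial} if it is a sum of copies of $\one$, or equivalently if all $e_i$ vanish on it.

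Allowing arbitrary disjoint unions of crystals $B(\lambda)$ gives a larger monoidal category, denoted $\CC^\infty$.

\subsection{The category $TL_0$} \label{TL subsection}
Let $\mathfrak g=\mathfrak{sl}_2$, and let $V=B(1)=\{v_+,v_-\}$, where $v_+$ is the highest weight element. By (\ref{tensor rule}), $v_+\otimes v_-$ spans a trivial summand of $V\otimes V$. Let $\cu$ be the inclusion of this summand, and let $\ca$ take the coefficient of $v_+\otimes v_-$. These maps satisfy (\ref{TL relations}). Alqady and Stroi\'nski \cite{AS} proved that they define a monoidal equivalence from the completion of $TL_0$ under direct sums and summands to $\CC$. We identify the two categories by this equivalence.

\subsection{Half-braidings}
A {\em half-braiding} on an object $X$ is a family of isomorphisms $\sigma_Y\co X\otimes Y\to Y\otimes X$, natural in $Y$, such that
\begin{equation} \label{hexagon}
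\sigma_{Y\otimes Y'}=(1_Y\otimes\sigma_{Y'})(\sigma_Y\otimes 1_{Y'}).
\end{equation}
It follows that $\sigma_\one$ is the identity. The {\em Drinfeld center} $Z(\CC)$ consists of the pairs $(X,\sigma)$, with the morphisms of $\CC$ which commute with the half-braidings. The center $Z(\CC^\infty)$ is defined in the same way. Since the tensor product distributes over direct sums, a half-braiding in $\CC^\infty$ is the same thing as a family $\sigma_Y$ as above defined only for $Y$ in $\CC$.

For $\mathfrak{sl}_2$, an isomorphism $\sigma=\sigma_V$ extends by (\ref{hexagon}) to all tensor powers of $V$. The morphisms of $TL_0$ are generated by the cup and the cap, so this extension is natural precisely when (\ref{cup equation}) and (\ref{cap equation}) hold. In that case it extends uniquely to summands and to direct sums. This is the description of half-braidings given in the introduction, and it applies to both $\CC$ and $\CC^\infty$.

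\section{Half-braidings on finite crystals} \label{finite section}

A trivial object may be regarded as a vector space $M$. Given a representation $g$ of $P/Q$ on $M$, the formula
\begin{equation} \label{obvious}
\sigma_Y(x\otimes y)=y\otimes g(\wt y)\,x
\end{equation}
defines a half-braiding, because all weights of a connected crystal are congruent modulo $Q$. The main result of the paper is that there are no other examples.

\begin{theorem} \label{center theorem}
An object of $\CC$ admits a half-braiding if and only if it is trivial. The formula (\ref{obvious}) gives a braided equivalence from the symmetric category of finite dimensional representations of $P/Q$ over $k$ to $Z(\CC)$.
\end{theorem}

For $\mathfrak{sl}_2$ the center is therefore $\operatorname{Rep}_k({\mathbb Z}/2)$. The diagrammatic form of the conjecture holds under weaker assumptions:

\begin{theorem} \label{diagram theorem}
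Let $p$ be an idempotent endomorphism of $V^{\otimes m}$ in $TL_0$, and let $X$ be its image. Suppose there is a morphism $\sigma\co X\otimes V\to V\otimes X$, not necessarily invertible, satisfying at least one of the equations (\ref{cup equation}), (\ref{cap equation}). Then $X$ is trivial, and $p$ is a linear combination of diagrams without through strands.
\end{theorem}

Both theorems are consequences of the next lemma.

\begin{lem} \label{key lemma}
Let $X,Y,Y'$ be objects of $\CC$. Let $u\in Y$ and $\ell\in Y'$ be crystal elements, where $u$ is killed by all $e_i$. Suppose that morphisms $\sigma\co X\otimes Y\to Y\otimes X$ and $\sigma'\co X\otimes Y'\to Y'\otimes X$ satisfy
\begin{equation} \label{lemma equation}
(1\otimes\sigma')(\sigma\otimes 1)(x\otimes u\otimes \ell)=u\otimes \ell\otimes x
\end{equation}
for all $x\in X$. Then $e_i$ vanishes on $X$ for every $i$ such that $\varphi_i(u)>0$.
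\end{lem}

{\em Proof.}
Define linear operators $A_b$, $D_c$ on the vector space $X$ by
$$\sigma(x\otimes u)=\sum_{b}b\otimes A_bx,\qquad \sigma'(x\otimes \ell)=\sum_{c}c\otimes D_cx,$$
where $b$ and $c$ run over the crystal elements of $Y$ and $Y'$. (These operators are not claimed to be morphisms of $\CC$.) Comparing the coefficients of $b\otimes\ell$ in (\ref{lemma equation}) gives
$$D_\ell A_u=1,\qquad D_\ell A_b=0\ \text{ for } b\neq u.$$
Since $X$ is finite dimensional, the first equation implies that $D_\ell$ and $A:=A_u$ are invertible. The second one then gives $A_b=0$ for $b\neq u$, so
$$\sigma(x\otimes u)=u\otimes Ax.$$

Applying $\sigma$ successively $n$ times defines a morphism $\sigma_n\co X\otimes Y^{\otimes n}\to Y^{\otimes n}\otimes X$, and for $w=u^{\otimes n}$ one has
\begin{equation} \label{iterate}
\sigma_n(x\otimes w)=w\otimes A^nx.
\end{equation}
Note that $\varepsilon_i(w)=0$ and $\varphi_i(w)=n\,\varphi_i(u)$. Assuming $\varphi_i(u)>0$, choose $n$ so large that $\varphi_i(w)$ is at least the maximum of $\varepsilon_i$ on the crystal $X$. By (\ref{tensor rule}), $e_i$ acts on the first factor both in $x\otimes w$ and in $w\otimes x$. Thus for all $x\in X$,
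$$e_i(x\otimes w)=e_ix\otimes w,\qquad e_i(w\otimes x)=0.$$
The map $\sigma_n$ commutes with $e_i$, so (\ref{iterate}) gives
$$w\otimes A^ne_ix=\sigma_n\big(e_i(x\otimes w)\big)=e_i(w\otimes A^nx)=0.$$
As $A$ is invertible, $e_ix=0$.
\qed

\medskip

{\em Proof of theorem \ref{center theorem}.}
Let $\sigma$ be a half-braiding on $X$. Take $Y=Y'=B(\rho)$ and $u=u_\rho$, and let $\ell$ be the lowest weight element of $B(\rho)$. Its weight is $-\rho$, so $\varepsilon_i(\ell)=1=\varphi_i(u)$ for all $i$. By (\ref{tensor rule}), $u\otimes\ell$ is killed by all $e_i$ and $f_i$, and so it defines a morphism $\one\to Y\otimes Y'$. Naturality of $\sigma$ with respect to this morphism, together with (\ref{hexagon}), is the equation (\ref{lemma equation}). By lemma \ref{key lemma} all $e_i$ vanish on $X$, that is, $X$ is trivial.

It remains to find the half-braidings on a trivial object $M$. Since $\operatorname{End}B(\lambda)=k$, there are invertible operators $g_\lambda$ on $M$ with $\sigma_{B(\lambda)}(x\otimes y)=y\otimes g_\lambda x$. Naturality and (\ref{hexagon}) imply that
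\begin{equation} \label{grading}
g_\nu=g_\mu\, g_\lambda\quad\text{whenever $B(\nu)$ is a component of $B(\lambda)\otimes B(\mu)$.}
\end{equation}
The case $\nu=\lambda+\mu$ shows that $\lambda\mapsto g_\lambda$ extends to a representation $g$ of $P$. The element $u_\rho\otimes f_iu_\rho$ is a highest weight element of $B(\rho)\otimes B(\rho)$, of weight $2\rho-\alpha_i$. Hence $g(2\rho-\alpha_i)=g(2\rho)$ by (\ref{grading}). So $g$ factors through $P/Q$, and $\sigma$ is given by (\ref{obvious}).

A linear map commutes with two half-braidings of this form exactly when it intertwines the representations. The tensor product in the center corresponds to the tensor product of representations. Finally, for trivial $Y$ the map (\ref{obvious}) is the flip, so the equivalence is braided.
\qed

\medskip

{\em Proof of theorem \ref{diagram theorem}.}
Suppose first that (\ref{cup equation}) holds. This is the equation (\ref{lemma equation}) for $Y=Y'=V$, $\sigma'=\sigma$, $u=v_+$, $\ell=v_-$. So $X\cong\one^{\oplus r}$ for some $r$. Then $p=\sum_{j=1}^r a_jb_j$ for some morphisms $b_j\co V^{\otimes m}\to\one$ and $a_j\co\one\to V^{\otimes m}$, and the diagrams occurring in $a_jb_j$ have no through strands.

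Rotation of diagrams by $\pi$ exchanges the cup and the cap, and it preserves the relations (\ref{TL relations}). It therefore defines an involution of $TL_0$, and of its completion, reversing the order of both composition and tensor product. If $(X,\sigma)$ satisfies (\ref{cap equation}), then the rotated pair satisfies (\ref{cup equation}). The conclusion of the theorem is invariant under rotation, so the second case follows from the first.
\qed

\begin{remark}
Suppose $\mathfrak g$ is simple. Then every $e_i$ acts non-trivially on every $B(\lambda)$ with $\lambda\neq0$. Lemma \ref{key lemma} applies to $Y=B(\lambda)$, the crystal $Y'$ of the dual representation, $u=u_\lambda$ and the lowest weight element $\ell$ of $Y'$. It shows that a non-trivial finite crystal cannot be moved coherently past even a single pair of non-trivial dual crystals.
\end{remark}

\section{The commutor and half-braidings on infinite crystals} \label{infinite section}

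The proof of lemma \ref{key lemma} used the fact that a left inverse is a two-sided inverse. This section shows that theorem \ref{center theorem} does fail in $\CC^\infty$.

We use abstract crystals in the sense of \cite{K2}. Let $T_\mu$ be the one-element crystal of weight $\mu$ with $\varepsilon_i=\varphi_i=-\infty$, and let $B(\infty)$, $B(-\infty)$ be the crystals of the negative and the positive part of the quantum group. Up to a shift of weights there are embeddings $B(\lambda)\subset B(\infty)$ which match the highest weight elements and commute with the $e_i$. They exhaust $B(\infty)$ as $\lambda$ becomes large, meaning that all $\langle\lambda,\alpha_i^\vee\rangle$ tend to infinity. The same holds for $B(-\infty)$, with lowest weight elements and the $f_i$. Kashiwara \cite{K2} showed that
$$X_\mu=B(\infty)\otimes T_\mu\otimes B(-\infty)$$
is the increasing union of the crystals of $V(\nu+\mu)\otimes V(\nu)^*$ as $\nu$ becomes large, each of which is a union of components of $X_\mu$. So $X_\mu$ is an object of $\CC^\infty$, and it contains $B(\lambda)$ with multiplicity $\dim V(\lambda)_\mu$.

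\begin{theorem} \label{existence theorem}
For each $\mu\in P$ the object $X_\mu$ has a half-braiding given by bijections of crystals. Consequently every object of $\CC^\infty$ is a summand of an object admitting a half-braiding.
\end{theorem}

Before giving the proof we recall the relevant properties of the commutor. Let $\xi$ be the Sch\"utzenberger involution, which exchanges the highest and the lowest weight elements in each component, and set $R(a\otimes b)=\xi b\otimes\xi a$. The commutor is $c_{A,B}=\xi\circ R\co A\otimes B\to B\otimes A$. By \cite{HK} it is a natural isomorphism of crystals, it commutes with $R$, and it satisfies the cactus relation
\begin{equation} \label{cactus}
c_{A,\,C\otimes B}\,(1\otimes c_{B,C})=c_{B\otimes A,\,C}\,(c_{A,B}\otimes 1).
\end{equation}
Kamnitzer and Tingley \cite{KT} proved that on a highest weight element $u_\nu\otimes b$ of $B(\nu)\otimes B(\lambda)$ it is given by
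\begin{equation} \label{KT formula}
c(u_\nu\otimes b)=u_\lambda\otimes b^*,
\end{equation}
where $*$ is Kashiwara's involution of $B(\infty)$. All that will be needed from (\ref{KT formula}) is that $b^*\in B(\nu)$ does not depend on $\lambda$.

Given a crystal $Y$ in $\CC$, let $T(Y)=\bigsqcup_{y\in Y}T_{\wt y}$. This is the weighted set $Y$ with all arrows removed. Define a weight preserving bijection
$$J\co T(Y\otimes Y')\to T(Y)\otimes T(Y')$$
by applying $c_{Y,Y'}$ and then interchanging the two factors.

\begin{lem} \label{absorb lemma}
There are isomorphisms of crystals
$$\theta_Y\co Y\otimes B(\infty)\to B(\infty)\otimes T(Y),\qquad \eta_Y\co B(-\infty)\otimes Y\to T(Y)\otimes B(-\infty),$$
natural with respect to embeddings of components into $Y$, such that
\begin{align}
(\theta_Y\otimes1)(1\otimes\theta_{Y'})&=(1\otimes J)\,\theta_{Y\otimes Y'}, \label{theta}\\
(1\otimes\eta_{Y'})(\eta_Y\otimes1)&=(J\otimes1)\,\eta_{Y\otimes Y'}. \label{eta}
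\end{align}
\end{lem}

{\em Proof.}
By (\ref{tensor rule}) the embeddings $Y\otimes B(\lambda)\subset Y\otimes B(\infty)$ commute with the $e_i$. So each component of $Y\otimes B(\infty)$ has a unique highest weight element $h$, and it is the increasing union of the components $B(\lambda+\wt h)$ of $Y\otimes B(\lambda)$ containing $h$. It is therefore isomorphic, in a unique way, to $B(\infty)\otimes T_{\wt h}$.

For large $\lambda$ the highest weight elements of $B(\lambda)\otimes Y$ are exactly the elements $u_\lambda\otimes y$, $y\in Y$. Define $\kappa(h)\in Y$ by
$$c_{Y,B(\lambda)}(h)=u_\lambda\otimes\kappa(h).$$
By (\ref{KT formula}) this is independent of $\lambda$. Thus $\kappa$ is a natural, weight preserving bijection from the set of highest weight elements of $Y\otimes B(\infty)$ to $Y$. Let $\theta_Y$ map the component of $h$ to the component of $B(\infty)\otimes T(Y)$ labeled by $\kappa(h)$.

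It suffices to check (\ref{theta}) on a highest weight element $h=y\otimes z$ of $Y\otimes(Y'\otimes B(\lambda))$, with $\lambda$ large. Let $h'$ be the highest weight element of the component of $Y'\otimes B(\lambda)$ containing $z$. Identifying this component with $B(\lambda')$ turns $h$ into a highest weight element $h''$ of $Y\otimes B(\lambda')$, where $\lambda'$ is also large. The left side of (\ref{theta}) sends $h$ to the component labeled by $\kappa(h'')\otimes\kappa(h')$.

Now apply (\ref{cactus}) to $h$, with $A=Y$, $B=Y'$, $C=B(\lambda)$. The map $c_{Y',B(\lambda)}$ takes the component of $h'$ to the component of $u_\lambda\otimes\kappa(h')$. By naturality the left side of (\ref{cactus}) then gives $u_\lambda\otimes\kappa(h')\otimes\kappa(h'')$. Again by naturality, the right side gives $u_\lambda\otimes c_{Y,Y'}(\kappa(h))$. Hence $J(\kappa(h))=\kappa(h'')\otimes\kappa(h')$, which is (\ref{theta}).

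The construction of $\eta$ is the mirror image. A lowest weight element $g$ of $B(\lambda)\otimes Y$ is labeled by $\kappa'(g)\in Y$, where $c_{B(\lambda),Y}(g)=\kappa'(g)\otimes\xi u_\lambda$. Since $c$ commutes with $R$, one has $\kappa'(g)=\xi\kappa(Rg)$, so this label is also independent of $\lambda$. A lowest weight element $g$ of $(B(\lambda)\otimes Y)\otimes Y'$ determines, as above, lowest weight elements $g'$ of $B(\lambda)\otimes Y$ and $g''$ of $B(\lambda')\otimes Y'$. The relation (\ref{cactus}) with $A=B(\lambda)$, $B=Y$, $C=Y'$ gives
$$c_{Y,Y'}(\kappa'(g))\otimes\xi u_\lambda=\kappa'(g'')\otimes\kappa'(g')\otimes\xi u_\lambda.$$
So $J(\kappa'(g))=\kappa'(g')\otimes\kappa'(g'')$, which is (\ref{eta}).
\qed

\medskip

{\em Proof of theorem \ref{existence theorem}.}
Interchanging the factors $T_\mu$ and $T(Y)$ is an isomorphism of crystals. Define $\sigma_Y$ as the composition
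\begin{align*}
B(\infty)\otimes T_\mu\otimes B(-\infty)\otimes Y\ &\xrightarrow{\ \eta_Y\ }\ B(\infty)\otimes T_\mu\otimes T(Y)\otimes B(-\infty)\\
&\xrightarrow{\ \ \cong\ \ }\ B(\infty)\otimes T(Y)\otimes T_\mu\otimes B(-\infty)\\
&\xrightarrow{\ \theta_Y^{-1}}\ Y\otimes B(\infty)\otimes T_\mu\otimes B(-\infty).
\end{align*}
It is natural with respect to embeddings of components. Every morphism of $\CC$ is a matrix of scalars between isomorphic components, so it is natural with respect to all morphisms.

In the composition $(1\otimes\sigma_{Y'})(\sigma_Y\otimes1)$ the maps $\theta_Y^{-1}$ and $\eta_{Y'}$ act on different tensor factors, so their order can be switched. The composition then consists of the left side of (\ref{eta}), the interchange with $T_\mu$, and the inverse of the left side of (\ref{theta}). The maps $J$ and $J^{-1}$ cancel, and the result is $\sigma_{Y\otimes Y'}$. This proves (\ref{hexagon}).

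The last statement of the theorem holds because $B(\lambda)$ is a summand of $X_\lambda$, and a direct sum of half-braidings is a half-braiding.
\qed

\section{The infinite center for $\mathfrak{sl}_2$} \label{classification section}

Let $\mathfrak g=\mathfrak{sl}_2$. Denote by ${\mathcal M}$ the category of vector spaces equipped with an automorphism. Denote by ${\mathcal A}$ the category of triples $(M_0,M_2,S)$, where $S$ is an automorphism of the vector space $M_0\oplus M_2$ such that $S^2$ is the identity on $M_0$ and preserves $M_2$. Morphisms in ${\mathcal A}$ are pairs of linear maps whose direct sum intertwines the automorphisms. The vector spaces are allowed to be infinite dimensional.

\begin{theorem} \label{classification theorem}
There is an equivalence of linear categories
$$Z(\CC^\infty)\ \simeq\ {\mathcal A}\times\prod_{m\geq1,\ m\neq2}{\mathcal M}.$$
\end{theorem}

{\em Proof.}
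Write $X=\bigoplus_{m\geq0}B(m)\otimes M_m$, where the $M_m$ are vector spaces, and set $M_{-1}=0$. Let $[a,b]$ be the element of $B(a+b)$ with $\varepsilon=a$ and $\varphi=b$. Then $X$ is spanned by the vectors $[a,b]\,\zeta$ with $\zeta\in M_{a+b}$.

The multiplicity space of $B(n)$ is $M_{n-1}\oplus M_{n+1}$, both in $X\otimes V$ and in $V\otimes X$. According to (\ref{tensor rule}), the element $[a,b]$ of $B(n)$ is realized as follows:
$$
\begin{array}{c|l|l}
 & \text{for } M_{n-1} & \text{for } M_{n+1}\\ \hline
X\otimes V & [a,b-1]\otimes v_+ \text{ if } b\geq1,\quad [a-1,0]\otimes v_- \text{ if } b=0 & [a,b+1]\otimes v_-\\
V\otimes X & v_-\otimes[a-1,b] \text{ if } a\geq1,\quad v_+\otimes[0,b-1] \text{ if } a=0 & v_+\otimes[a+1,b]
\end{array}
$$
An isomorphism $\sigma\co X\otimes V\to V\otimes X$ is thus a sequence of automorphisms
$$S_n=\begin{pmatrix}\alpha & W\\ U&\delta\end{pmatrix}\quad\text{of}\quad M_{n-1}\oplus M_{n+1},\qquad n\geq0.$$
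The subscripts of the entries are omitted, since they are determined by the space on which an entry acts. Write
$$\sigma(x\otimes v_+)=v_+\otimes Ax+v_-\otimes Hx,\qquad \sigma(x\otimes v_-)=v_+\otimes Kx+v_-\otimes Dx.$$
The table gives the following formulas, in which a symbol with a negative entry is zero and $1_{a=0}$ is the indicator of the condition $a=0$:
\begin{align*}
A[a,b]\zeta&=[a+1,b+1]U\zeta+1_{a=0}\,[0,b]\alpha\zeta, & H[a,b]\zeta&=[a-1,b+1]\alpha\zeta,\\
K[a,0]\zeta&=[a+2,0]U\zeta, & D[a,0]\zeta&=[a,0]\alpha\zeta,
\end{align*}
and for $b\geq1$,
$$K[a,b]\zeta=[a+1,b-1]\delta\zeta+1_{a=0}\,[0,b-2]W\zeta,\qquad D[a,b]\zeta=[a-1,b-1]W\zeta.$$
The equations (\ref{cup equation}) and (\ref{cap equation}) together are equivalent to
\begin{equation} \label{operator relations}
DA=1,\qquad KA=DK=0,\qquad DH=KH=HA=HK=0.
\end{equation}

Suppose these hold. Since $\sigma$ is onto, $X=AX+KX$, and so $H=0$. This means that $\alpha=0$ on $M_m$ for all $m\geq1$. Conversely, assume that $\alpha$ vanishes on these spaces. Then $H=0$, and substituting the formulas above shows that the relations $DA=1$, $KA=0$, $DK=0$ are equivalent, respectively, to the three lines
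\begin{equation} \label{block relations}
\begin{aligned}
\alpha^2+WU&=1\ \text{ on } M_0, &\qquad WU&=1\ \text{ on } M_m,\ m\geq1;\\
U\alpha+\delta U&=0\ \text{ on } M_0, & \delta U&=0\ \text{ on } M_m,\ m\geq1;\\
\alpha W+W\delta&=0\ \text{ on } M_2, & W\delta&=0\ \text{ on } M_m,\ m\geq3.
\end{aligned}
\end{equation}

Each of these conditions involves a single matrix $S_n$. There is no condition on $S_0$, which is an automorphism of $M_1$. The left column of (\ref{block relations}) says that $(M_0,M_2,S_1)$ is an object of ${\mathcal A}$. For $n\geq2$ the right column says that
$$M_{n+1}=UM_{n-1}\oplus N_{n+1},\qquad N_{n+1}=\ker W,$$
that $S_n$ exchanges $M_{n-1}$ and $UM_{n-1}$ by the mutually inverse maps $U$ and $W$, and that $S_n$ preserves $N_{n+1}$. Invertibility of $S_n$ is then equivalent to invertibility of $\delta$ on $N_{n+1}$.

Thus a half-braiding determines an object $(M_0,M_2,S_1)$ of ${\mathcal A}$ and objects $(M_1,S_0)$ and $(N_m,\delta)$, $m\geq3$, of ${\mathcal M}$. Any such data come from a half-braiding, constructed recursively by setting $M_m=M_{m-2}\oplus N_m$ for $m\geq3$.

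A morphism in the center is a sequence of linear maps between the multiplicity spaces, intertwining all $S_n$. For $m\geq3$ it commutes with $U$ and $W$, so on $M_m$ it is the direct sum of the map on $M_{m-2}$ and of an arbitrary map on $N_m$ intertwining $\delta$. Hence the morphisms correspond as well.
\qed

\begin{cor} \label{simple objects}
Let $k$ be algebraically closed. Up to isomorphism the simple objects of $Z(\CC^\infty)$ are the following:
\begin{enumerate}
\item for each $m\geq1$ and $t\in k^\times$, one object with underlying crystal $\bigoplus_{j\geq0}B(m+2j)$;
\item for each $\alpha\in k$ with $\alpha^2\neq1$, one object with underlying crystal $\bigoplus_{j\geq0}B(2j)$;
\item for each $\alpha\in k$ with $\alpha^2=1$, one object with underlying crystal $B(0)$.
\end{enumerate}
\end{cor}

{\em Proof.}
Simple modules over $k[t^{\pm1}]$ are one-dimensional. This gives (1) for $m\neq2$. The case $m=2$ comes in the same way from the objects of ${\mathcal A}$ with $M_0=0$.

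Consider a simple object of ${\mathcal A}$ with $M_0\neq0$. By (\ref{block relations}), every $\alpha$-invariant subspace $L\subset M_0$ gives a subobject $L\oplus UL$. So $M_0$ is a simple module over the polynomial ring in $\alpha$, hence it is one-dimensional, and $M_2=UM_0$. If $\alpha^2=1$ then $WU=0$. In this case $M_2$ is a proper subobject, so it vanishes, and we get (3). If $\alpha^2\neq1$ then $U\neq0$, and in a suitable basis
$$S_1=\begin{pmatrix}\alpha&1-\alpha^2\\ 1&-\alpha\end{pmatrix}.$$
This matrix squares to the identity and preserves neither $M_0$ nor $M_2$, so it defines a simple object. This is (2).
\qed

\medskip

The objects in (3) are the simple objects found in theorem \ref{center theorem}. For Lie algebras of higher rank, theorem \ref{existence theorem} gives a supply of objects of $Z(\CC^\infty)$, but we do not know a classification. It is natural to ask whether the crystal underlying every simple object is a summand of some $X_\mu$, as corollary \ref{simple objects} shows to be the case for $\mathfrak{sl}_2$.

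\begin{thebibliography}{AS}

\bibitem[A]{A} M. Alqady, {\em The Drinfeld center of the generic Temperley-Lieb category}, arXiv:2603.28970.

\bibitem[AS]{AS} M. Alqady and M. Stroi\'nski, {\em A coboundary Temperley-Lieb category for $\mathfrak{sl}_2$-crystals}, arXiv preprint, 2025.

\bibitem[GL]{GL} J. J. Graham and G. I. Lehrer, {\em The representation theory of affine Temperley-Lieb algebras}, Enseign. Math. (2) 44 (1998), 173--218.

\bibitem[HK]{HK} A. Henriques and J. Kamnitzer, {\em Crystals and coboundary categories}, Duke Math. J. 132 (2006), 191--216.

\bibitem[J]{J} V. F. R. Jones, {\em The annular structure of subfactors}, Essays on geometry and related topics, Monogr. Enseign. Math. 38 (2001), 401--463.

\bibitem[KT]{KT} J. Kamnitzer and P. Tingley, {\em A definition of the crystal commutor using Kashiwara's involution}, J. Algebraic Combin. 29 (2009), 261--268.

\bibitem[K1]{K1} M. Kashiwara, {\em On crystal bases of the $q$-analogue of universal enveloping algebras}, Duke Math. J. 63 (1991), 465--516.

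\bibitem[K2]{K2} M. Kashiwara, {\em Crystal bases of modified quantized enveloping algebra}, Duke Math. J. 73 (1994), 383--413.

\bibitem[M]{M} S. Majid, {\em Representations, duals and quantum doubles of monoidal categories}, Rend. Circ. Mat. Palermo (2) Suppl. 26 (1991), 197--206.

\bibitem[W]{W} S. L. Woronowicz, {\em Twisted $SU(2)$ group. An example of a non-commutative differential calculus}, Publ. Res. Inst. Math. Sci. 23 (1987), 117--181.

\end{thebibliography}

\end{document}
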